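\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Can a boundary condition slow down\\ the Ising dynamics on a regular tree?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

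\begin{abstract}
\noindent
We consider the Glauber dynamics of the Ising model at inverse temperature
$\beta$ on the $b$-ary tree of height $h$, which has $n=b^h$ leaves. Ding,
Lubetzky and Peres asked whether a boundary condition can only accelerate this
dynamics. For the mixing time we show that the answer is no: the all-plus
boundary condition can be slower than the free one by a factor arbitrarily close
to $2$. For the relaxation time we prove that the free boundary is the slowest
up to a factor $n^{13}\e^{12\beta}$, for every $b$, $h$ and $\beta$. This
follows from two bounds which identify both the free and the worst-case
relaxation exponent as $(b-1)\log\cosh\beta/\log b$, up to an absolute additive
constant. In particular, we obtain the sharp low-temperature asymptotics of
these exponents. No such comparison holds on the square lattice.
\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/}
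60K35, 82C20 (primary), 60J27, 82B20 (secondary).}\\
{\small{\it Keywords and phrases.\/}
Ising model, Glauber dynamics, regular tree, boundary condition, metastability,
spectral gap, mixing time.}


\section{Introduction}
\label{sec_intro}

A cold ferromagnet with a free boundary equilibrates slowly, because it has two
phases of equal weight and has to cross a free-energy barrier to pass from one
to the other. Freezing the boundary spins usually favours one of the phases, and
may remove the barrier altogether. One is thus led to expect that, among all
boundary conditions, the free one gives the slowest dynamics.

There is a good deal of evidence for this picture in the Ising model. On a square
of side $L$ below the critical temperature, the relaxation time is exponential in
$L$ for a free boundary~\cite{Martinelli94,CGMS}, and was recently shown to be
polynomial for the plus boundary~\cite{GG}. On a regular tree, the plus boundary
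yields a bounded relaxation time at every temperature~\cite{MSW}. A static
version of the principle is a theorem of Ding, Song and Sun~\cite{DSS}: on any
graph, the covariance of two spins is largest when there is no external field.

The free dynamics on the $b$-ary tree with $n$ leaves was analysed by Berger,
Kenyon, Mossel and Peres~\cite{BKMP}. Its relaxation time is bounded if
$b\tanh^2\beta<1$, and grows like a power of $n$ if $b\tanh^2\beta>1$. They also
showed that this power is of order $\beta$ at low temperature, by upper and lower
bounds whose ratio is a constant larger than~$1$. Ding, Lubetzky and
Peres~\cite{DLP} then treated the critical and near-critical regimes, and found
that their upper bounds for arbitrary boundary conditions behave like those for
the free boundary. This led them to ask, in~\cite[Section~7]{DLP}, whether a
boundary condition can only accelerate the dynamics, as measured by the spectral
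gap and by the mixing time.

We answer this question in the negative for the mixing time
(Theorem~\ref{thm:mixing}). Our main effort, however, goes into showing that the
principle behind it is correct on trees up to a universal power of $n$. Setting
\begin{equation}
 \label{eq:Lambda}
 \Lambda=(\cosh\beta)^{b-1}\;,
\end{equation}
we prove that the free relaxation time on the tree of height $h$ is at least
$n^{-O(1)}\Lambda^h$, and that no boundary condition gives a relaxation time larger
than $\e^{O(\beta)}n^{O(1)}\Lambda^h$, with absolute implied constants
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). The exact inequality between
spectral gaps follows as soon as $\Lambda\geq n^{13}\e^{12\beta}$. We neither
prove nor disprove it for the remaining parameter values.

The obstacle to such an upper bound is that a boundary condition can keep the two
phases in balance while raising the barrier between them. On the square lattice
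this does happen, and the barrier can be doubled
(Proposition~\ref{prop:square}). On a tree, the subtrees below a vertex can be
reversed in any order, and one can begin with those that the boundary condition
favours. We implement this at positive temperature by continuously varying a
field that acts on the children of the vertex.

The model is introduced in Section~\ref{sec_model}. Section~\ref{sec_relax}
presents the bounds on the relaxation time and their consequences, and
Section~\ref{sec_slow} describes boundary conditions that are slower than the free
one. Section~\ref{sec_conclusion} lists what remains open. The longer proofs are
collected in two appendices.

\medskip
\noindent
\textbf{Notations:} We write $m(f)$ for the integral of $f$ with respect to a
finite measure $m$. If $m$ is a probability measure, $\Var_m(f)$ is the variance
and $\Ent_m(f)=m(f\log f)-m(f)\log m(f)$. In a rooted tree, $T(v)$ is the subtree
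consisting of $v$ and its descendants, $\partial T(v)$ is its set of leaves, and
$[v,\ell]$ is the set of vertices of the path from $v$ to $\ell$, endpoints
included.


\section{Definition of the model}
\label{sec_model}

Fix $b\geq2$ and $\beta>0$. Let $T_k$ be the tree with root $\rho$ whose leaves
all lie at distance $k$ from $\rho$, and whose other vertices have $b$ children
each. Given real numbers $a_\ell$, called \emph{leaf fields}, the Ising measure on
$\{-1,1\}^{T_k}$ is the probability measure
\begin{equation}
 \label{eq:ising}
 \mu(\sigma)\propto
 \exp\biggl\{\beta\sum_{\{v,w\}\text{ edge}}\sigma_v\sigma_w
 +\sum_{\ell\text{ leaf}}a_\ell\sigma_\ell\biggr\}\;.
\end{equation}
In the Glauber dynamics, each spin is resampled at rate $1$ from its conditional
law given the others.

It will be convenient to use conditional variances for measures that are not
normalised. For a finite measure $m$ on configurations and a set $B$ of vertices,
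let
\begin{equation}
 \label{eq:VB}
 \cV_B(m,f)=\min\bigl\{m\bigl((f-\varphi)^2\bigr)\colon
 \text{$\varphi$ does not depend on the spins in $B$}\bigr\}\;.
\end{equation}
This quantity is nondecreasing in $B$ and in $m$, and homogeneous of degree $1$ in
$m$. The Dirichlet form and the relaxation time, which is the inverse spectral gap,
are
\begin{equation}
 \cE(f)=\sum_v\cV_{\{v\}}(\mu,f)\;,
 \qquad
 \trel=\sup_{f\text{ nonconstant}}\frac{\Var_\mu(f)}{\cE(f)}\;.
\end{equation}
Taking $f=\sigma_v$ shows that $\trel\geq1$. The mixing time $\tmix$ is the first
time at which the total variation distance to $\mu$ is at most $\frac14$ for every
initial state. We have (see for instance~\cite[Chapters~12 and~20]{LP})
\begin{equation}
 \label{eq:relmix}
 \trel\log2\leq\tmix\leq\trel\log\frac{4}{\min_\sigma\mu(\sigma)}\;.
\end{equation}

Now let $h\geq1$ and $n=b^h$. The \emph{free} model is~\eqref{eq:ising} on $T_h$
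with all $a_\ell=0$, and its characteristic times are denoted $\trel^\free$ and
$\tmix^\free$. A \emph{boundary condition} $\tau$ freezes each leaf of $T_h$ to a
value $\pm1$. This gives the model~\eqref{eq:ising} on $T_{h-1}$, in which $a_\ell$
is $\beta$ times the sum of $\tau$ over the children of $\ell$. Its characteristic
times are denoted $\trel^\tau$ and $\tmix^\tau$. We will address three questions,
of which the first two are those of~\cite{DLP}.
\begin{itemize}
\item Is $\tmix^\tau\leq\tmix^\free$ for every $\tau$?
\item Is $\trel^\tau\leq\trel^\free$ for every $\tau$?
\item How do $\trel^\free$ and $\max_\tau\trel^\tau$ grow with $n$ at low
temperature?
\end{itemize}


\section{Relaxation time}
\label{sec_relax}

\subsection{The free boundary}

The constant~\eqref{eq:Lambda} has a simple heuristic meaning. A leaf can decide
the phase of the whole tree only if, at each of its $h$ ancestors, the $b-1$ other
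subtrees are close to a tie. Each of these subtrees disagrees with the ancestor with
probability about $\varepsilon=\e^{-\beta}/(2\cosh\beta)$, so that a tie has
probability about $[4\varepsilon(1-\varepsilon)]^{(b-1)/2}=\Lambda^{-1}$.

\begin{theorem}[Lower bound for the free boundary]
\label{thm:lower}
For all $b\geq2$, $h\geq1$ and $\beta>0$,
\begin{equation}
 \trel^\free\geq\frac12\biggl(\frac{\Lambda}{\e b}\biggr)^h\;.
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{ssec_proof_lower}, follows~\cite{BKMP,TVVY} in using
an estimator of the root spin as a test function. We take the posterior mean
rather than a recursive majority, which avoids any distinction between even and
odd $b$.

\subsection{Arbitrary boundary conditions}

The next result shows that the same factor $\Lambda$ per generation is sufficient
whatever the boundary condition.

\begin{theorem}[Upper bound for arbitrary leaf fields]
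\label{thm:upper}
For all $b\geq2$, $k\geq0$, $\beta>0$ and all real leaf fields, the relaxation time
of the model~\eqref{eq:ising} on $T_k$ satisfies
\begin{equation}
 \trel\leq\e^{12\beta}\bigl(324\,b^2\Lambda\bigr)^k\;.
\end{equation}
\end{theorem}

In an induction on the height, we cannot afford to lose a factor $\e^{c\beta}$ at
each generation. We therefore update whole paths from a vertex to a leaf, and
return to single-site updates only once, at the end. For a vertex $v$, let $\mu_v$ be
the Ising measure on $T(v)$ with the given leaf fields, the rest of the tree being
removed. Let $p_v^\pm=\mu_v(\sigma_v=\pm1)$ and
$\mu_v^\pm=\mu_v(\,\cdot\,|\,\sigma_v=\pm1)$, and define
\begin{equation}
 \label{eq:D}
 \cD_{v,\alpha}(f)=\sum_{\ell\in\partial T(v)}
 \cV_{[v,\ell]}\bigl(\e^{\alpha\sigma_v}\mu_v,f\bigr)\;.
\end{equation}
The field $\alpha$ represents the influence of the rest of the tree. It is
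important that the measure $\e^{\alpha\sigma_v}\mu_v$ is not normalised.

\begin{prop}[Cost of reversing a subtree]
\label{prop:reverse}
If $T(v)$ has height $k$, then for all $|\alpha|\leq\beta$ and all functions $f$ of
the spins in $T(v)$,
\begin{equation}
 \label{eq:reverse}
 p_v^+p_v^-\bigl[\mu_v^+(f)-\mu_v^-(f)\bigr]^2\leq K_k\,\cD_{v,\alpha}(f)\;,
 \qquad
 K_k=\e^{3\beta}(81\,b\Lambda)^k\;.
\end{equation}
\end{prop}

This is proved in Appendix~\ref{ssec_proof_reverse}, and Theorem~\ref{thm:upper} is
deduced from it in Appendix~\ref{ssec_proof_upper}.

\subsection{Comparison of the two bounds}

\begin{cor}[The free boundary is almost the slowest]
\label{cor:compare}
For all $b\geq2$, $h\geq1$, $\beta>0$ and every boundary condition $\tau$,
\begin{equation}
 \label{eq:compare}
 \frac{\trel^\tau}{\trel^\free}\leq\frac{n^{13}\e^{12\beta}}{\Lambda}\;,
 \qquad
 \frac{\tmix^\tau}{\tmix^\free}\leq\frac{n^{17}\e^{13\beta}}{\Lambda}\;.
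\end{equation}
\end{cor}
\begin{proof}
Theorem~\ref{thm:lower} and Theorem~\ref{thm:upper} with $k=h-1$ bound the first
ratio by $\e^{12\beta}\Lambda^{-1}(324\,\e b^3)^h$, and
$324\,\e\leq2^{10}\leq b^{10}$. The model with boundary condition has at most $n-1$
spins and $T_h$ has fewer than $2n$ edges, so that
$\min_\sigma\mu(\sigma)\geq2^{1-n}\e^{-4\beta n}$. By~\eqref{eq:relmix}, the second
ratio exceeds the first by a factor of at most $n(2+6\beta)\leq n^4\e^\beta$.
\end{proof}

Both inequalities asked for in~\cite{DLP} therefore hold whenever
$\Lambda\geq n^{17}\e^{13\beta}$. This covers any fixed tree with $b\geq15$ at
sufficiently low temperature. For fixed $h$ and large $b$, it covers all
$\beta\geq6\sqrt{h\log b/b}$, whereas the critical value is close to $1/\sqrt b$.

For fixed $b$ and $\beta$ and large $h$, the natural quantities are the exponents
\begin{equation}
 \kappa^\free=\liminf_{h\to\infty}\frac{\log\trel^\free}{\log n}\;,
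 \qquad
 \kappa^{\max}=\limsup_{h\to\infty}
 \frac{\log\max\{\trel^\free,\max_\tau\trel^\tau\}}{\log n}\;.
\end{equation}
Since $1/\log2<2$ and $\log324/\log2<9$, the two theorems give the following.

\begin{cor}[Relaxation exponents]
\label{cor:exponent}
For all $b\geq2$ and $\beta>0$,
\begin{equation}
 \label{eq:exponent}
 \frac{(b-1)\log\cosh\beta}{\log b}-3
 \leq\kappa^\free\leq\kappa^{\max}\leq
 \frac{(b-1)\log\cosh\beta}{\log b}+11\;.
\end{equation}
In particular, both exponents are asymptotic to $(b-1)\beta/\log b$ as
$\beta\to\infty$.
\end{cor}

\begin{remark}
Boundary spins are sometimes attached below the leaves of $T_h$, as in~\cite{MSW}.
Theorem~\ref{thm:upper} with $k=h$ covers this convention, as well as boundaries that
are free at some sites and frozen at others. Corollary~\ref{cor:exponent} is then
unchanged.~$\lozenge$
\end{remark}


\section{Slower boundary conditions}
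\label{sec_slow}

\subsection{Mixing time on the tree}

A system of $N$ independent unbiased spins mixes in time $\frac12\log N$, when about
$\sqrt N$ of them have not yet been updated. If the spins are strongly biased, every
one of them has to be updated, and this takes time $\log N$. A boundary condition can
produce such a bias on a tree of large degree, at temperatures where the free model
still behaves like a product measure.

\begin{theorem}[The plus boundary can slow down mixing]
\label{thm:mixing}
Fix $h\geq3$, let $\beta=b^{-3/4}$, and denote by $+$ the all-plus boundary
condition. As $b\to\infty$,
\begin{equation}
 \tmix^\free\leq\Bigl(\frac h2+o(1)\Bigr)\log b\;,
 \qquad\text{while}\qquad
 \tmix^+\geq(h-1)\log b
\end{equation}
for all large $b$. Hence for every $r<2$ there exist $b$, $h$ and $\beta$ such that
$\tmix^+>r\,\tmix^\free$.
\end{theorem}

The proof is in Appendix~\ref{ssec_proof_mixing}. Its main step is to show that the
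logarithmic Sobolev constant of the free dynamics is asymptotically that of
independent unbiased spins, although local fields can be as large as $b^{1/4}$.

\subsection{Relaxation time on the square lattice}

Corollary~\ref{cor:compare} does not extend to general graphs. Consider the same
dynamics on the square $\{1,\dots,L\}^2$. For a free boundary and any $\beta$ above
the critical value, $L^{-1}\log\trel^\free$ converges to the surface tension
$2\beta+\log\tanh\beta$, which is smaller than $2\beta$~\cite{Martinelli94,CGMS}.
Boundary conditions of mixed sign are also known to cause slow relaxation, see for
instance~\cite{AY}. The following elementary estimate, which may be known to
specialists, shows that they can be much slower than the free one.

\begin{prop}[Alternating sides]
\label{prop:square}
Let $\tau$ be $+1$ along the top and bottom sides of the square and $-1$ along the
other two. Then for all $\beta\geq2$,
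\begin{equation}
 \liminf_{L\to\infty}\frac1L\log\trel^\tau\geq4\beta-12\;.
\end{equation}
\end{prop}

The proof is a Peierls argument, given in Appendix~\ref{ssec_proof_square}. Thus the
ratio $\trel^\tau/\trel^\free$ is exponentially large in $L$ when $\beta>6$, and
$\trel^\tau$ is at least $(\trel^\free)^{2-O(1/\beta)}$.


\section{Conclusion}
\label{sec_conclusion}

The three questions of Section~\ref{sec_model} have received the following answers.
\begin{itemize}
\item A boundary condition can increase the mixing time on a regular tree, by a
factor arbitrarily close to $2$.
\item It cannot increase the relaxation time by more than a factor
$n^{13}\e^{12\beta}/\Lambda$. The power of $n$ depends neither on the degree nor on
the temperature.
\item The free and worst-case relaxation exponents are both equal to
$\log\Lambda/\log b+O(1)$.
\end{itemize}

We have not decided whether $\trel^\tau\leq\trel^\free$ holds for all parameter
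values, nor whether $\kappa^{\max}=\kappa^\free$. Our estimates lose a power of $b$ at
each generation, so they are informative only when $\Lambda$ is larger than such a
power, and they do not improve on~\cite{DLP} near the critical point. The degree in
Theorem~\ref{thm:mixing} is large compared to the height, and it would be interesting
to know whether $\tmix^\tau>\tmix^\free$ can occur for fixed $b$ and $\beta$ and
arbitrarily large $h$.


\appendix

\section{Proofs: Relaxation time}

\subsection{The free boundary}
\label{ssec_proof_lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\trel\geq1$, we may assume that $\Lambda\geq\e b$. Under the free measure, the
root spin is uniform, and every other spin differs from that of its parent
independently with probability $\varepsilon=\e^{-\beta}/(2\cosh\beta)$.

Let $W_j^\pm$ be the law of the leaves of a subtree of height $j$, given that its root
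has spin $\pm1$. Let $Q_j^\pm=(1-\varepsilon)W_j^\pm+\varepsilon W_j^\mp$ be their law
given the spin of the parent of that root. As is customary for message passing on
trees~\cite{RU}, we follow the Bhattacharyya coefficients
\begin{equation}
 A_j=\sum\sqrt{W_j^+W_j^-}\;,\qquad B_j=\sum\sqrt{Q_j^+Q_j^-}\;,
\end{equation}
the sums running over leaf configurations. We have $A_0=0$ and $A_{j+1}=B_j^b$. The
identity
\begin{equation}
 Q_j^+Q_j^-=\varepsilon(1-\varepsilon)(W_j^++W_j^-)^2+(1-2\varepsilon)^2W_j^+W_j^-
\end{equation}
gives $B_j\leq s+A_j$, where $s=1/\cosh\beta$. If $A_j\leq s/b$, then
$A_{j+1}\leq\e s^b=\e s/\Lambda\leq s/b$. It follows by induction that
\begin{equation}
 \label{eq:bhatt}
 A_j\leq\frac sb\leq\frac12\;,\qquad B_j^{b-1}\leq\frac{\e}{\Lambda}
 \qquad\text{for all $j\geq0$}\;.
\end{equation}

Let $f=(W_h^+-W_h^-)/(W_h^++W_h^-)$ be the conditional expectation of $\sigma_\rho$
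given the leaves. It is centred, and
\begin{equation}
 \Var_\mu(f)=1-\sum\frac{2W_h^+W_h^-}{W_h^++W_h^-}\geq1-A_h\geq\frac12\;.
\end{equation}
Only leaves contribute to $\cE(f)$. Fix a leaf $\ell$ and a configuration $\xi$ of the
other leaves. Let $P$ be the $2\times2$ matrix with entries
$\mu(\sigma_\rho=i,\sigma_\ell=i',\xi)$, where $i,i'=\pm1$, and let $P_\pm$ be its
column sums. Then
\begin{equation}
 f(\xi,1)-f(\xi,-1)=2I\;,\qquad I=\frac{\det P}{P_+P_-}\;,\qquad|I|\leq1\;.
\end{equation}
The contribution of $\xi$ to the mean conditional variance of $f$ given the other
leaves is
\begin{equation}
 \label{eq:detP}
 4I^2\frac{P_+P_-}{P_++P_-}\leq2\sqrt{|I|P_+P_-}=2\sqrt{|\det P|}\;.
\end{equation}
Summing over the spins along $[\rho,\ell]$ gives
$P=\frac12R_{h-1}R\,R_{h-2}R\cdots R_0R$. Here $R$ is the transition matrix along an
edge, with determinant $1-2\varepsilon\in(0,1)$. The matrix $R_j$ is diagonal, and its
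entries are the products of $Q_j^\pm$ over the $b-1$ subtrees of height $j$ that
branch off the path. Summing~\eqref{eq:detP} over $\xi$ and using~\eqref{eq:bhatt}, we
get
\begin{equation}
 \cV_{\{\ell\}}(\mu,f)\leq\sum_\xi2\sqrt{|\det P|}
 \leq\prod_{j=0}^{h-1}B_j^{b-1}\leq\Bigl(\frac{\e}{\Lambda}\Bigr)^h\;.
\end{equation}
Hence $\cE(f)\leq(\e b/\Lambda)^h$, which proves the theorem.
\end{proof}

\subsection{Reversing a subtree}
\label{ssec_proof_reverse}

The boundary condition enters the induction only through the following estimate, in
which $x_1,\dots,x_b$ will be the effective fields at the children of a vertex.

\begin{lemma}
\label{lem:fields}
For real numbers $x_1,\dots,x_b$, set
\begin{equation}
 \label{eq:Z}
 z_c(t)=\frac{\cosh(x_c+t)}{\cosh x_c}\;,\qquad
 Z(t)=\prod_{c=1}^bz_c(t)\;,\qquad
 Z_c(t)=\frac{Z(t)}{z_c(t)}\;,
\end{equation}
and $Z_*=\min\{Z(\beta),Z(-\beta)\}$. For every $t\in[-\beta,\beta]$ there is a $u$
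with $|u|\leq\min\{\beta,\log2\}$ such that, for all $c$,
\begin{equation}
 \label{eq:fields}
 Z_*\,\e^{-\beta}\cosh^2(x_c)\,\frac{Z_c(2t-u)}{Z_c(t)^2}
 \leq2\Lambda\cosh^2(x_c+t)\;.
\end{equation}
\end{lemma}
\begin{proof}
We will use repeatedly that $\psi=\log\cosh$ is $1$-Lipschitz.

Assume first that $|t|\leq\log2$, and take $u=t$. Let $\lambda=(\beta+t)/(2\beta)$.
Let $w_t$ be the continuous function that vanishes outside $(-\beta,\beta)$, is affine
on $[-\beta,t]$ and on $[t,\beta]$, and equals $(\beta^2-t^2)/(2\beta)$ at $t$. For
every real $x$,
\begin{equation}
 \lambda\psi(x+\beta)+(1-\lambda)\psi(x-\beta)-\psi(x+t)
 =\int w_t(r)\psi''(x+r)\dd r\;.
\end{equation}
The symmetric decreasing rearrangement of $w_t$ is at most $w_0$, and
$\psi''=\cosh^{-2}$ is symmetric decreasing. By the Hardy--Littlewood rearrangement
inequality, the integral is at most $\int w_0\psi''=\log\cosh\beta$. Applying this to
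each $x_c$ gives
\begin{equation}
 Z_*\leq Z(\beta)^\lambda Z(-\beta)^{1-\lambda}\leq(\cosh\beta)^bZ(t)
 \leq\e^\beta\Lambda Z(t)\;.
\end{equation}
The left-hand side of~\eqref{eq:fields} is thus at most
$\Lambda\cosh(x_c)\cosh(x_c+t)$, and $\cosh x_c\leq2\cosh(x_c+t)$.

Assume next that $t>\log2$. We take $u=\log2$ and use $Z_*\leq Z(\beta)$. Each index
$j\neq c$ contributes a factor
\begin{equation}
 \frac{z_j(\beta)z_j(2t-u)}{z_j(t)^2}\leq\e^{\beta-t}\e^{t-u}
 =\frac{\e^\beta}{2}\leq\cosh\beta\;.
\end{equation}
The remaining factor is $\e^{-\beta}\cosh(x_c+\beta)\cosh x_c\leq\cosh^2(x_c+t)$. The
case $t<-\log2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
If $k=0$, then $\cD_{v,\alpha}(f)$ is the left-hand side of~\eqref{eq:reverse} divided
by $p_v^+\e^\alpha+p_v^-\e^{-\alpha}\leq\e^\beta$, and the claim holds. Let $k\geq1$,
and assume the claim for height $k-1$.

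Label the children of $v$ by $c=1,\dots,b$, and define $x_c$ by
$p_c^\pm=\e^{\pm x_c}/(2\cosh x_c)$. Put
\begin{equation}
 \nu=\bigotimes_c\mu_c\;,\qquad S=\sum_c\sigma_c\;,\qquad Y=\alpha+\beta S\;,\qquad
 \nu_t=\frac{\e^{tS}\nu}{Z(t)}\;.
\end{equation}
Here $Z(t)=\nu(\e^{tS})$ agrees with~\eqref{eq:Z}. Write $Z_\pm=Z(\pm\beta)$, and let
$f_\pm$ be the restriction of $f$ to $\sigma_v=\pm1$. Then
$p_v^\pm=Z_\pm/(Z_++Z_-)$, and the measure
$(Z_++Z_-)\e^{\alpha\sigma_v}\mu_v$ is equal to $M=\e^{\sigma_vY}\nu$, with counting
measure on $\sigma_v$. Since $Z_+Z_-/(Z_++Z_-)\leq Z_*$, it is enough to prove that
\begin{equation}
 \label{eq:goal}
 Z_*\Delta^2\leq K_k\sum_{\ell\in\partial T(v)}\cV_{[v,\ell]}(M,f)\;,
 \qquad
 \Delta=\nu_\beta(f_+)-\nu_{-\beta}(f_-)\;.
\end{equation}

\smallskip\noindent
\emph{Step 1: summing over the spin at $v$.} Define
\begin{equation}
 g=\frac{\e^Yf_++\e^{-Y}f_-}{2\cosh Y}\;,\qquad\overline M=2\cosh(Y)\,\nu\;.
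\end{equation}
If $\varphi$ does not depend on $\sigma_v$, then
$M((f-\varphi)^2)=M((f-g)^2)+\overline M((g-\varphi)^2)$. The sum
in~\eqref{eq:goal} is therefore at least $D_0+\sum_cD_c$, where
\begin{equation}
 D_0=\nu\biggl(\frac{(f_+-f_-)^2}{2\cosh Y}\biggr)\;,\qquad
 D_c=\sum_{\ell\in\partial T(c)}\cV_{[c,\ell]}(\overline M,g)\;.
\end{equation}
Similarly, $\Delta=\Delta_0+\Delta_1$ with $\Delta_1=\nu_\beta(g)-\nu_{-\beta}(g)$ and
\begin{equation}
 \Delta_0=\nu_\beta(f_+-g)+\nu_{-\beta}(g-f_-)
 =\biggl(\frac{\e^{-\alpha}}{Z_+}+\frac{\e^{\alpha}}{Z_-}\biggr)
 \nu\biggl(\frac{f_+-f_-}{2\cosh Y}\biggr)\;.
\end{equation}
As $1/(2\cosh Y)\leq\e^{\pm Y}$ for both signs, we have
$\nu(1/(2\cosh Y))\leq\e^\beta Z_*$. The Cauchy--Schwarz inequality then yields
\begin{equation}
 \label{eq:Delta0}
 Z_*\Delta_0^2\leq4\e^{3\beta}D_0\;.
\end{equation}

\smallskip\noindent
\emph{Step 2: the induction hypothesis.} Fix a child $c$ and the spins in the subtrees
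of the other children. Let $S_c=S-\sigma_c$ and $y=\alpha+\beta S_c$. We can write
\begin{equation}
 2\cosh(y+\beta\sigma_c)=J_c\,\e^{\alpha'\sigma_c}\;,\qquad
 J_c^2=2\cosh2y+2\cosh2\beta\;,\qquad
 \e^{2\alpha'}=\frac{\cosh(y+\beta)}{\cosh(y-\beta)}\;,
\end{equation}
and in particular $|\alpha'|\leq\beta$. Let $G_c=\mu_c^+(g)-\mu_c^-(g)$, which is a
function of the fixed spins. We apply~\eqref{eq:reverse} to $g$ in $T(c)$ with field
$\alpha'$, multiply by $J_c$ and average over the fixed spins. Since
$p_c^+p_c^-=1/(4\cosh^2x_c)$, this gives
\begin{equation}
 \label{eq:hyp}
 \nu(J_cG_c^2)\leq4K_{k-1}\cosh^2(x_c)\,D_c\;.
\end{equation}
Moreover $\log J_c\geq\max\{|y|,\beta\}$. If $|u|\leq\min\{\beta,\log2\}$, then using
$|\alpha|\leq\beta$ we get
\begin{equation}
 \label{eq:J}
 \log J_c\geq\frac u\beta\,y+\Bigl(1-\frac{|u|}\beta\Bigr)\beta
 \geq uS_c+\beta-2|u|\geq uS_c+\beta-\log4\;.
\end{equation}

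\smallskip\noindent
\emph{Step 3: interpolation between $\nu_{-\beta}$ and $\nu_\beta$.} The derivative of
$\nu_t(g)$ is the covariance of $g$ and $S$ under $\nu_t$. The subtrees are independent
under $\nu_t$, and $\sigma_c$ has mean $\tanh(x_c+t)$. Hence
\begin{equation}
 \label{eq:interp}
 \Delta_1=\sum_c\int_{-\beta}^\beta\frac{\nu_t(G_c)}{2\cosh^2(x_c+t)}\dd t\;.
\end{equation}
For given $t$, choose $u$ as in Lemma~\ref{lem:fields}. We have
$\nu_t(G_c)=\nu(\e^{tS_c}G_c)/Z_c(t)$. By Cauchy--Schwarz, \eqref{eq:hyp}
and~\eqref{eq:J},
\begin{equation}
 \nu_t(G_c)^2\leq\frac{\nu(J_cG_c^2)\,\nu(\e^{2tS_c}/J_c)}{Z_c(t)^2}
 \leq16K_{k-1}D_c\,\e^{-\beta}\cosh^2(x_c)\frac{Z_c(2t-u)}{Z_c(t)^2}\;.
\end{equation}
The lemma thus gives $Z_*\nu_t(G_c)^2\leq32\Lambda K_{k-1}D_c\cosh^2(x_c+t)$. We insert
this in~\eqref{eq:interp} and use $\int_{\mathbb R}\mathrm{d}t/\cosh t=\pi$ to obtain
\begin{equation}
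 \label{eq:Delta1}
 Z_*\Delta_1^2\leq8\pi^2\Lambda K_{k-1}\biggl(\sum_c\sqrt{D_c}\biggr)^2
 \leq79\,b\Lambda K_{k-1}\sum_cD_c\;.
\end{equation}
Combining~\eqref{eq:Delta0} and~\eqref{eq:Delta1} by Cauchy--Schwarz, we arrive at
\begin{equation}
 Z_*\Delta^2\leq\bigl(4\e^{3\beta}+79\,b\Lambda K_{k-1}\bigr)
 \biggl(D_0+\sum_cD_c\biggr)\;.
\end{equation}
This implies~\eqref{eq:goal}, because $4\e^{3\beta}\leq2b\Lambda K_{k-1}$.
\end{proof}

\subsection{From paths to single sites}
\label{ssec_proof_upper}

The following lemma is a case of the usual cut-width argument (see~\cite{BKMP}). We
include a proof because we need uniformity in the fields.

\begin{lemma}
\label{lem:path}
Let $\mu$ be the Ising measure with coupling $\beta$ on the path $\{1,\dots,m\}$, with
an arbitrary external field at each vertex. Then
$\Var_\mu(f)\leq m\,\e^{8\beta}\sum_j\cV_{\{j\}}(\mu,f)$.
\end{lemma}
\begin{proof}
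Let $\sigma,\sigma'$ be independent with law $\mu$, and let $\zeta^j$ agree with
$\sigma'$ on $\{1,\dots,j\}$ and with $\sigma$ elsewhere. Then
\begin{equation}
 \Var_\mu(f)\leq\frac m2\sum_{j=1}^m\E\bigl[(f(\zeta^j)-f(\zeta^{j-1}))^2\bigr]\;.
\end{equation}
Fix $j$, and let $\mu_0$ be the Ising measure with the edges at $j$ removed. We have
$\mu=w\mu_0/N$, where $w$ and $N=\mu_0(w)$ lie in $[\e^{-2\beta},\e^{2\beta}]$. If
$\sigma,\sigma'$ had law $\mu_0$, the $j$th expectation would be
$2\cV_{\{j\}}(\mu_0,f)\leq2N\e^{2\beta}\cV_{\{j\}}(\mu,f)$. Replacing
$\mu_0\otimes\mu_0$ by $\mu\otimes\mu$ costs a factor of at most $\e^{4\beta}/N^2$, and
$\e^{6\beta}/N\leq\e^{8\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As in~\cite{MSW}, we decompose the variance from the root downwards. Order the vertices
by nondecreasing depth, and let $\cF_v$ be generated by the spins preceding $v$. Given
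$\cF_v$, the configuration in $T(v)$ is independent of the configuration outside
$T(v)$. Its law is $\e^{\alpha\sigma_v}\mu_v/N$, where $\alpha$ is $\beta$ times the
spin of the parent of $v$ (or $0$ if $v=\rho$), and
$N=\mu_v(\e^{\alpha\sigma_v})\geq\e^{-\beta}$.

Let $\Delta_v=\mu_v^+(f)-\mu_v^-(f)$, a function of the spins outside $T(v)$.
Orthogonality of martingale increments, Jensen's inequality and
Proposition~\ref{prop:reverse} give
\begin{align}
 \Var_\mu(f)
 &=\sum_v\mu\biggl(\frac{p_v^+p_v^-}{N^2}\,\mu(\Delta_v\,|\,\cF_v)^2\biggr)
 \leq\e^\beta K_k\sum_v\mu\biggl(\frac{\cD_{v,\alpha}(f)}{N}\biggr)\nonumber\\
 &=\e^\beta K_k\sum_v\sum_{\ell\in\partial T(v)}\cV_{[v,\ell]}(\mu,f)
 \leq(k+1)\e^\beta K_k\sum_{\ell}\cV_{[\rho,\ell]}(\mu,f)\;.
\end{align}
We apply Lemma~\ref{lem:path} to each path $[\rho,\ell]$, conditionally on the other
spins. Every vertex belongs to at most $b^k$ of these paths, so that
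\begin{equation}
 \Var_\mu(f)\leq(k+1)^2\e^{12\beta}(81\,b^2\Lambda)^k\,\cE(f)\;.
\end{equation}
The result follows from $(k+1)^2\leq4^k$.
\end{proof}


\section{Proofs: Slower boundary conditions}

\subsection{Mixing time on the tree}
\label{ssec_proof_mixing}

In this subsection $h$ is fixed, $\beta=b^{-3/4}$, and $\mu$ is the free measure on
$T_h$. Let $C<\infty$ be the smallest constant such that
$\Ent_\mu(f^2)\leq C\cE(f)$ for all $f$. We use three facts from~\cite{DSC}.
\begin{enumerate}
\item The relaxation time is at most $C/2$.
\item If $\mu(\sigma)\leq1/\e$ and $r\geq0$, the $L^2(\mu)$ distance to equilibrium of
the chain started at $\sigma$ is at most $\e^{1-r}$ at time
$\frac C4\log\log(1/\mu(\sigma))+r\trel$.
\item A two-point measure with weights $p,q$ satisfies
$\Ent(f^2)\leq\frac{\log p-\log q}{p-q}\Var(f)$. If $p/q=\e^{2H}$, the constant is
$2H/\tanh H\leq2(1+|H|)$.
\end{enumerate}

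\begin{lemma}
\label{lem:lsi}
As $b\to\infty$, we have $C\leq2+o(1)$.
\end{lemma}
\begin{proof}
We first show that entropy almost tensorises. Results of this kind are known in much
greater generality~\cite{AJKPV,CE}; we give a short derivation based on the Gaussian
decomposition of Bauerschmidt and Bodineau~\cite{BB}.

The adjacency matrix $\mathsf A$ of $T_h$ has norm at most $2\sqrt b$. Let
$\delta=3b^{-1/4}$, which we may assume to be at most $\frac14$. The matrix
$\mathsf M=\beta\mathsf A+\delta\,\mathrm{Id}$ is positive definite with norm at most
$2\delta$. Consider the pair $(\sigma,X)$ with joint density proportional to
$\exp\{\sigma\cdot x-\frac12x\cdot\mathsf M^{-1}x\}$. Then $\sigma$ has law $\mu$, and
its conditional law $\mu^x$ given $X=x$ is a product measure. The density of $X$ is
proportional to $\e^{-U}$, where
\begin{equation}
 U(x)=\frac12x\cdot\mathsf M^{-1}x-\sum_v\log\cosh x_v\;,\qquad
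 \nabla^2U\geq\frac1{4\delta}\,\mathrm{Id}\;.
\end{equation}
Let $F(x)=\mu^x(f^2)$. The Bakry--\'Emery criterion~\cite{BE} gives
$\Ent(F(X))\leq2\delta\,\E[|\nabla F|^2/F]$. The component $v$ of $\nabla F/F$ is the
difference of the means of $\sigma_v$ under $f^2\mu^x/F$ and under $\mu^x$. By Pinsker's
inequality and superadditivity of relative entropy with respect to a product measure,
$|\nabla F|^2/F\leq2\Ent_{\mu^x}(f^2)$. Therefore
\begin{equation}
 \label{eq:ate}
 \Ent_\mu(f^2)\leq(1+4\delta)\,\E\bigl[\Ent_{\mu^X}(f^2)\bigr]
 \leq(1+4\delta)\sum_v\mu\bigl(\Ent_v(f^2)\bigr)\;.
\end{equation}
Here $\Ent_v$, like $\Var_v$ below, refers to the conditional law under $\mu$ of
$\sigma_v$ given the other spins. The second inequality uses tensorisation for $\mu^X$,
and the fact that the additional conditioning on $X$ can only decrease the mean entropy.
By the third fact above,
\begin{equation}
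 \label{eq:twopoint}
 \Ent_\mu(f^2)\leq2(1+4\delta)\sum_v\mu\bigl((1+|H_v|)\Var_v(f)\bigr)\;,
 \qquad H_v=\beta\sum_{w\sim v}\sigma_w\;.
\end{equation}

It remains to control large local fields. Fix $\eta\in(0,\frac18)$. Let $R_v$ be the sum
of $\sigma_v\sigma_c$ over the children $c$ of $v$, let $\chi_v$ be the indicator of
$\{\beta|R_v|>\eta\}$, and let $W=2b\beta\sum_v\chi_v$. For large $b$ we have
$|H_v|\leq2\eta+2b\beta\chi_v$. The products $\sigma_v\sigma_c$ are independent with mean
$\tanh\beta$, and $b\beta\tanh\beta\leq b^{-1/2}$. The $\chi_v$ are thus independent, and
Hoeffding's inequality gives $\mu(\chi_v)\leq2\exp\{-\eta^2b^{1/2}/8\}$ for large $b$.
Since $T_h$ has at most $2n$ vertices,
\begin{equation}
 \log\mu(\e^{W/\eta})\leq4n\exp\bigl\{2b^{1/4}/\eta-\eta^2b^{1/2}/8\bigr\}\leq1
\end{equation}
for large $b$. Put $\bar f=f-\mu(f)$. As $\chi_v$ does not depend on $\sigma_v$, we have
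$\mu(\chi_v\Var_v(f))\leq\mu(\chi_v\bar f^2)$. The entropy inequality and the first fact
yield
\begin{equation}
 \mu(W\bar f^2)\leq\eta\bigl[\Ent_\mu(\bar f^2)+\Var_\mu(f)\bigr]\leq2\eta C\,\cE(f)\;.
\end{equation}
Inserting this in~\eqref{eq:twopoint} gives $C\leq2(1+4\delta)(1+2\eta+2\eta C)$. Hence
$\limsup_{b\to\infty}C\leq2(1+2\eta)/(1-4\eta)$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
For large $b$, every configuration satisfies $1\leq\log(1/\mu(\sigma))\leq2n$. The first
two facts, with $r=2$, and Lemma~\ref{lem:lsi} give
\begin{equation}
 \tmix^\free\leq\frac C4\log(2n)+C\leq\Bigl(\frac h2+o(1)\Bigr)\log b\;.
\end{equation}
Under the plus boundary condition, each of the $N=b^{h-1}$ vertices at depth $h-1$ has a
local field of at least $(b-1)\beta$. In equilibrium, they all have spin $+1$ with
probability at least $1-N\e^{-2(b-1)\beta}$, which tends to $1$. For the dynamics started
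from the all-minus state, this event requires each of them to have been updated. At time
$\log N$ it thus has probability at most $(1-1/N)^N\leq1/\e$. It follows that
$\tmix^+\geq\log N$ for large $b$.
\end{proof}

\subsection{The square lattice}
\label{ssec_proof_square}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Surround each site $v$ by a unit square, and let $\square_v$ be the set of its four sides.
Let $\gamma(\sigma)$ be the set of sides separating opposite spins, boundary spins
included. The map $\sigma\mapsto\gamma(\sigma)$ is a bijection onto the sets of sides
whose vertices of odd degree are exactly the four corners of the box, and the weight of
$\gamma$ is proportional to $\e^{-2\beta|\gamma|}$.

Each component of $\gamma$ contains an even number of corners, and two paths joining
opposite corners must meet. There are thus three cases. Either the two left corners lie
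in one component and the two right corners in another, an event that we call $\mathcal A$,
or the same holds for top and bottom, or all four corners are connected. The first two
cases have the same probability, by a quarter turn.

Let $\mathcal X_v$ be the event that $\gamma\cup\square_v$ connects all four corners. It
contains the third case, as well as every configuration of $\mathcal A$ that leaves
$\mathcal A$ when $\sigma_v$ is flipped. On $\mathcal X_v$, let $\Gamma$ be the part of
$\gamma$ lying in the component of $\gamma\cup\square_v$ that contains the corners. The
vertices of odd degree of $\Gamma$ are again the four corners. Hence $\Gamma$ has an even
number of horizontal sides in each column, and this number is positive except possibly
in the column of $v$. The same applies to rows, so that $|\Gamma|\geq4L-4$.

A connected set of at most $m+4$ sides containing a given corner is the trace of a walk of
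length $2(m+4)$ from that corner. There are consequently at most $16^{m+5}$ possible sets
$\Gamma$ of size $m$. Let $\Gamma_0$ consist of the $2L$ sides along the left and right
edges of the box. For given $\Gamma$, the map
$\gamma\mapsto(\gamma\setminus\Gamma)\mathbin{\triangle}\Gamma_0$ is injective, takes
admissible sets to admissible sets, and decreases the size by at least $m-2L$. For
$\beta\geq2$ we obtain
\begin{equation}
 \mu(\mathcal X_v)\leq\sum_{m\geq4L-4}16^{m+5}\e^{-2\beta(m-2L)}
 \leq q:=32\cdot16^{4L}\e^{-4\beta(L-2)}\;.
\end{equation}
If $q\leq\frac12$, then $\frac14\leq\mu(\mathcal A)\leq\frac12$ and
$\cE(1_{\mathcal A})\leq L^2q$, whence $\trel^\tau\geq3/(16L^2q)$. If $q>\frac12$, this
bound follows from $\trel^\tau\geq1$. We conclude by noting that $4\log16<12$.
\end{proof}


\end{document}
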